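\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prob}{Problem}
\newtheorem{teo}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{remo}{Remark}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\op}{{\rm op}}

\begin{document}
\title{Polynomial identities of matrices over a finite field: a basis and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article gives a basis of the polynomial identities of $n\times n$ matrices over a finite field, for every $n$. We begin with the terminology (see \cite{dr}).

Throughout, $K$ is the field with $q$ elements. Algebras are associative $K$-algebras and need not have a unit. We write $A^+=K\oplus A$ for the result of adjoining one. An {\it identity} of $A$ is a polynomial in non-commuting variables, without constant term, which vanishes on $A$. The identities form a {\it $T$-ideal}, that is an ideal of the free algebra closed under substitutions. A set which generates it as a $T$-ideal is called a {\it basis} of the identities of $A$.

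\begin{prob}
Find a basis of the identities of the matrix algebra $M_n(K)$.
\end{prob}

Kruse \cite{kr} and L'vov \cite{lv} proved in 1973 that every finite ring has a finite basis of identities. Their theorem does not exhibit a basis for $M_n(K)$. For $n=1$ the basis is $x-x^q$, by Jacobson's commutativity theorem. The case $n=2$ was solved by Mal'tsev and Kuz'min \cite{mk} in 1978, the case $n=3$ by Genov \cite{ge} in 1981, and the case $n=4$ by Genov and Siderov \cite{gs} in 1982. As far as we know, no basis has been found for any $n\geq 5$ (see the survey \cite{dr2}).

To state the answer we need a word. For a list ${\bf a}=(a_1,\ldots,a_N)$ of elements of a unital algebra put
$$Z_0=1,\qquad Z_{r+1}=Z_ra_1Z_ra_2\cdots Z_ra_NZ_r,\qquad Z({\bf a})=Z_n.$$
Define polynomials $w_j,h_j$ in $x_1,\ldots,x_j$ recursively by
$$h_0=1,\qquad w_j=h_{j-1}x_j,\qquad h_j=Z({\bf a}_j),$$
where ${\bf a}_j$ is the list, in any fixed order, of the $q^j$ polynomials
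\begin{equation}\label{list}
1+\sum_{l=1}^{j}c_l\,w_lw_{l+1}\cdots w_j,\qquad c_1,\ldots,c_j\in K.
\end{equation}

\begin{teo}
For all $n$ and $q$ the single polynomial
$$\Phi_n=x_1h_1\,x_2h_2\cdots x_nh_n$$
is a basis of the identities of $M_n(K)$. These identities do not follow from those in fewer than $n$ variables.
\end{teo}

For example, $\Phi_1=x\prod_{c\in K}(1+cx)=x-x^q$. In general $\Phi_n$ is the sum of $x_1\cdots x_n$ and terms of higher degree. It expresses the linear dependence of any $n+1$ vectors of $K^n$.

We prove Theorem 1 in a graded form. Let $G$ be a group with identity element $e$. In a {\it graded identity} of a $G$-graded algebra $A=\bigoplus A_g$ each variable has a prescribed degree $g$ and runs over $A_g$. Bases are defined using the substitutions which preserve degrees. If $V=\bigoplus_{s\in G}V_s$ is a graded space of dimension $n$, then $\End V\cong M_n(K)$ has the {\it elementary} grading. An operator has degree $g$ in this grading if it maps every $V_s$ into $V_{gs}$.

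\begin{prob}
Find a basis of the graded identities of $M_n(K)$.
\end{prob}

For $n=2$ this was done by Koshlukov and Azevedo \cite{ka} for gradings in odd characteristic. Diniz, Fons\^eca and Ramos \cite{dfr} recently completed the case $n=2$.

A {\it dimension vector} is a finitely supported family ${\bf d}=(d_s)_{s\in G}$ of non-negative integers. We say that ${\bf d}$ {\it fits} in $V$ if there is $g\in G$ such that $d_s\leq\dim V_{sg}$ for all $s$. The {\it content} of a sequence ${\bf s}=(s_0,\ldots,s_k)$ in $G$ is the dimension vector which counts the occurrences of each element. Call ${\bf s}$ {\it excessive} if $1\leq k\leq n$ and its content does not fit in $V$. In particular, every sequence with $k=n$ is excessive.

Given ${\bf s}$, assign to $x_j$ the degree $s_{j-1}s_j^{-1}$. Define $w_j,h_j$ as above, but keep in the list (\ref{list}) only the polynomials for which
\begin{equation}\label{hom}
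c_l=0\quad\mbox{whenever}\quad s_{l-1}\neq s_j.
\end{equation}
Then $h_j$ has degree $e$, and $w_j$ has the same degree as $x_j$. Put
$$\Phi_{\bf s}=x_1h_1\cdots x_kh_k=w_1\cdots w_kh_k.$$

\begin{teo}
For any group $G$ and any elementary grading on $M_n(K)=\End V$, the polynomials $\Phi_{\bf s}$ with ${\bf s}$ excessive form a basis of the graded identities.
\end{teo}

\begin{remo}
If $(\End V)_g=0$, then $(g,e)$ is excessive and $\Phi_{(g,e)}$ is a variable of degree $g$. Apart from these trivial identities, only finitely many $\Phi_{\bf s}$ are needed. For $G=\{e\}$ Theorem 2 is the first statement of Theorem 1.
\end{remo}

Section 3 contains applications. We describe the finite algebras which satisfy the identities of $M_n(K)$, and we solve Problem 2 for every grading by an abelian group. We also find the order of growth in $q$ of the least degree of a basis, and the dimension of the relatively free algebras.

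\section{Preliminaries}

\subsection{Stable images}

The words $Z_r$ are a variant of Zimin's words. The following rank argument is of a kind familiar in the theory of matrix semigroups.

\begin{lm}\label{rank}
Let $a_1,\ldots,a_N$ be operators on a space $V$ of dimension $n$. Then each $a_i$ is injective on the image of $Z({\bf a})$.
\end{lm}

Proof. The word $Z_{r+1}$ begins with $Z_r$, so $Z_0V\supseteq Z_1V\supseteq\ldots\supseteq Z_nV$. Suppose that $a_i$ kills a non-zero vector of $Z_nV$. This vector lies in every $Z_rV$, $r\leq n$. Since $a_iZ_r$ is a subword of $Z_{r+1}$, we get
$$\rk Z_{r+1}\leq\rk a_iZ_r<\rk Z_r,\qquad 0\leq r<n.$$
Hence $Z_n=0$, a contradiction.

\subsection{Paths in a finite algebra}

Let $B$ be a finite unital algebra with radical $J$. Since $K$ is perfect, the Wedderburn--Malcev theorem gives $B=S\oplus J$ with $S$ a semisimple subalgebra. One can choose $S$ to contain any given semisimple subalgebra of $B$. Moreover, all $S$-bimodules are semisimple. Let $S_i$ be the simple components of $S$, let $1_i$ be their units, and let $L_i$ be their simple modules.

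A {\it path} is a sequence $\gamma=(i_0,\ldots,i_r)$, $r\geq 0$, of indices of simple components, with repetitions allowed. It is {\it non-zero} if
$$1_{i_0}J1_{i_1}J\cdots J1_{i_r}\neq 0.$$
Put $L_\gamma=L_{i_0}\oplus\ldots\oplus L_{i_r}$. Such products are a standard tool in the study of identities of finite-dimensional algebras \cite{gz}.

Consider the algebra
$$T=\bigoplus_{r\geq 0}S\otimes(J\otimes S)^{\otimes r}.$$
Here the tensor products are over $K$, and two tensors are multiplied by multiplying their adjacent factors from $S$. Thus $T$ is freely generated by the algebra $S$ and the vector space $J$. Multiplication in $B$ gives an epimorphism $\pi:T\to B$ which is the identity on $S$. It has an $S$-bimodule section $\iota:B\to T$.

The modules in the next lemma are triangular representations like those of Lewin \cite{le}.

\begin{lm}\label{sep}
Let $z\in T$ and $\pi(z)\neq 0$. There is a non-zero path $\gamma$ such that the action of $S$ on $L_\gamma$ extends to an action of $T$ with $zL_\gamma\neq 0$.
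\end{lm}

Proof. The space $T$ is the direct sum over all paths of the spaces
$$T_\gamma=S_{i_0}\otimes J\otimes S_{i_1}\otimes\ldots\otimes J\otimes S_{i_r}.$$
Choose $\gamma$ for which the component $z_\gamma$ has $\pi(z_\gamma)\neq 0$. This path is non-zero.

The $S_i$-module $L_i$ is faithful, so the functionals $a\mapsto\xi(av)$, with $v\in L_i$ and $\xi\in L_i^*$, span $S_i^*$. Hence there are $v_l\in L_{i_l}$, $\xi_l\in L_{i_l}^*$ and $\lambda_l\in J^*$ such that the functional
$$\psi(a_0\otimes y_1\otimes a_1\otimes\ldots\otimes y_r\otimes a_r)=\prod_{l=0}^r\xi_l(a_lv_l)\prod_{l=1}^r\lambda_l(y_l)$$
does not vanish at $z_\gamma$.

Number the summands of $L_\gamma$ by $0,\ldots,r$. Let the generator $1\otimes y\otimes 1$ kill summand $0$. For $l\geq 1$ let it send a vector $v$ of summand $l$ to the vector $\lambda_l(y)\xi_l(v)v_{l-1}$ of summand $l-1$. This defines an action of $T$. A component $T_{\gamma'}$ can carry summand $r$ to summand $0$ non-trivially only if $\gamma'=\gamma$. Therefore $\xi_0$ takes the value $\psi(z_\gamma)\neq 0$ on the $0$-th component of $zv_r$.

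\subsection{Coverings of graded algebras}

Let $C$ be a unital $G$-graded algebra, and let $\Sigma\subseteq G$ be finite and non-empty. In the algebra of $\Sigma\times\Sigma$ matrices over $C$ consider the subalgebra
$$C[\Sigma]=\bigoplus_{s,t\in\Sigma}C_{st^{-1}}E_{st}.$$
This is a corner of the smash product of Cohen and Montgomery \cite{cm}. We write $E_s$ for $E_{ss}$. A module $W$ over a subalgebra containing all $E_s$ is graded by $W_s=E_sW$, where $W_s=0$ for $s\notin\Sigma$.

An algebra is {\it locally finite} if its finitely generated subalgebras are finite. By a theorem of Jacobson, Levitzki and Kaplansky, an algebra whose elements are algebraic of bounded degree is locally finite (see \cite{he}, Chapter 6).

\begin{lm}\label{fin}
If $C_e$ is locally finite, then so is $C[\Sigma]$.
\end{lm}

Proof. We eliminate vertices one at a time, as in Kleene's theorem on automata. Take finite subspaces $P_{st}\subseteq C_{st^{-1}}E_{st}$ with $E_s\in P_{ss}$. For $Y\subseteq\Sigma$ let $P^Y_{st}$ be the sum of the spaces $P_{sy_1}P_{y_1y_2}\cdots P_{y_rt}$ with $r\geq 0$ and all $y_l\in Y$. Then
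$$P^{Y\cup\{y\}}_{st}=P^Y_{st}+P^Y_{sy}\,\langle P^Y_{yy}\rangle\,P^Y_{yt},$$
where $\langle P^Y_{yy}\rangle$ is the subalgebra of $C_eE_y$ generated by $P^Y_{yy}$. By induction on $|Y|$ all these spaces are finite. For $Y=\Sigma$ their sum is the subalgebra generated by the $P_{st}$.

\section{Proof of the main theorems}

As in the earlier work on small $n$, the proof rests on local finiteness and on the structure of finite algebras. We fix a graded space $V$ of dimension $n$.

\begin{pr}\label{id}
If ${\bf s}$ is excessive, then $\Phi_{\bf s}$ is a graded identity of $\End V$.
\end{pr}

Proof. Suppose that, for some values of the variables, $\Phi_{\bf s}v\neq 0$ with $v$ homogeneous. Write the degree of $v$ as $s_kg$. Put
$$v_k=h_kv,\qquad v_{j-1}=w_jv_j=h_{j-1}x_jv_j,\qquad j=k,\ldots,1.$$
Then $v_j\in V_{s_jg}\cap h_jV$. All the $v_j$ are non-zero, because $v_0=\Phi_{\bf s}v$.

Since ${\bf s}$ is excessive, some $s$ occurs in it more than $\dim V_{sg}$ times. So the vectors $v_j$ with $s_j=s$ are linearly dependent. Take a non-trivial relation, and let $j$ be the largest index which occurs in it. Then $j\geq 1$, and after scaling the relation reads
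$$0=v_j+\sum_{l=1}^jc_lv_{l-1}=\Bigl(1+\sum_{l=1}^jc_l\,w_l\cdots w_j\Bigr)v_j,$$
where the $c_l$ satisfy (\ref{hom}). Thus a member of ${\bf a}_j$ kills a non-zero vector in the image of $h_j=Z({\bf a}_j)$. This contradicts Lemma \ref{rank}.

\medskip

The next proposition is the main step. It shows that the $\Phi_{\bf s}$ exclude every path which is too large, whatever the matrix sizes and the centres of its simple components.

\begin{pr}\label{fit}
Let $C$ be a unital graded algebra, and let $A$ be a graded ideal with $C=K+A$ (possibly $A=C$). Suppose that $A$ satisfies $\Phi_{\bf s}$ for all excessive ${\bf s}$. Let $B$ be a finitely generated subalgebra of $C[\Sigma]$ containing all $E_s$. Then $B$ is finite. If $B=S\oplus J$ is chosen with all $E_s\in S$, then for every non-zero path $\gamma$ the dimension vector of $L_\gamma$ fits in $V$.
\end{pr}

Proof. The algebra $A_e$ satisfies $\Phi_{(e,\ldots,e)}=\Phi_n$. So all its elements are roots of the non-zero polynomial $\Phi_n(x,\ldots,x)$, whose lowest term is $x^n$. Hence $A_e$ and $C_e=K+A_e$ are locally finite, and $B$ is finite by Lemma \ref{fin}. Now let $\gamma=(i_0,\ldots,i_r)$ be a non-zero path.

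$({\bf i})$ We first attach a sequence to each simple component. Let $S_i\cong M_\mu(K')$, where $K'=K(\theta)$ has degree $\nu$ over $K$ and $\theta\neq 0$. Then $\dim L_i=\mu\nu$. The elements $1_iE_s$ are orthogonal idempotents with sum $1_i$. So we can choose matrix units $\epsilon_{\alpha\beta}$ of $S_i$ such that each $\epsilon_{\alpha\alpha}$ lies in some $E_sBE_s$. Consider the sequence
\begin{equation}\label{block}
\underbrace{\theta\epsilon_{11},\ldots,\theta\epsilon_{11}}_{\nu-1},\ \epsilon_{12},\ 
\underbrace{\theta\epsilon_{22},\ldots,\theta\epsilon_{22}}_{\nu-1},\ \ldots,\ \epsilon_{\mu-1,\mu},\ 
\underbrace{\theta\epsilon_{\mu\mu},\ldots,\theta\epsilon_{\mu\mu}}_{\nu-1}.
\end{equation}
It has $\mu\nu-1$ terms, and their product is $m_i=\theta^{\mu(\nu-1)}\epsilon_{1\mu}$. If $S_i\cong K$, the sequence is empty and we put $m_i=1_i$.

$({\bf ii})$ Since $S_im_iS_i=S_i$ and $\gamma$ is non-zero, there are $y_1,\ldots,y_r\in J$ with
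$$m_{i_0}y_1m_{i_1}\cdots y_rm_{i_r}\neq 0.$$
Multiply $y_l$ on the left by the last diagonal matrix unit of $S_{i_{l-1}}$, and on the right by the first diagonal matrix unit of $S_{i_l}$. The product does not change. Now write down the sequences (\ref{block}) for $i_0,\ldots,i_r$, separated by the new elements $y_1,\ldots,y_r$. We get a sequence $b_1,\ldots,b_k$ with
$$b_1\cdots b_k\neq 0,\qquad k+1=\dim L_\gamma.$$

Let $p_0,\ldots,p_k$ be the diagonal matrix units of $S_{i_0},\ldots,S_{i_r}$ in order, each repeated $\nu$ times for the corresponding $\nu$. By construction $b_j=p_{j-1}b_jp_j$. Define $s_j$ by $p_j\in E_{s_j}BE_{s_j}$. Then
$$b_j=u_jE_{s_{j-1}s_j},\qquad u_j\in C_{s_{j-1}s_j^{-1}},\qquad u_1\cdots u_k\neq 0.$$
Since $\dim\epsilon_{\alpha\alpha}L_i=\nu$, the content of ${\bf s}=(s_0,\ldots,s_k)$ is the dimension vector of $L_\gamma$.

All the $u_j$ belong to $A$. Indeed, if $A\neq C$, the map $C\to C/A=K$ induces a homomorphism from $B$ to the algebra of diagonal matrices over $K$. It kills $J$ and every $S_i\not\cong K$, and so it kills every $b_j$.

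$({\bf iii})$ We claim that each element
$$b=1+\sum_{l=1}^jc_l\,b_l\cdots b_j,\qquad c_l\in K,$$
is invertible in $B$. It suffices to check this modulo $J$, where the products containing one of $y_1,\ldots,y_r$ vanish. The remaining products are segments of one sequence (\ref{block}), all ending at the same place. Those which contain some $\epsilon_{\alpha,\alpha+1}$ are strictly upper triangular. The others have the form $\theta^d\epsilon_{\alpha\alpha}$, with one fixed $\alpha$ and $1\leq d<\nu$.

So the image of $b$ in each simple component is upper triangular, with diagonal entries of the form
$$1+c'_1\theta+\ldots+c'_{\nu-1}\theta^{\nu-1},\qquad c'_d\in K.$$
These entries are non-zero, because $\theta$ has degree $\nu$. This proves the claim.

If the $c_l$ satisfy (\ref{hom}), then $b$ is a diagonal element of $C[\Sigma]$. Its entry at $(s_j,s_j)$ is
\begin{equation}\label{unit}
1+\sum_{l=1}^jc_l\,u_l\cdots u_j.
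\end{equation}
Therefore this element is invertible in $C_e$.

$({\bf iv})$ Suppose that the content of ${\bf s}$ does not fit in $V$. Then $k\geq 1$. If $k>n$, keep only $s_0,\ldots,s_n$ and $u_1,\ldots,u_n$, and replace $k$ by $n$. In either case ${\bf s}$ is now excessive and $u_1\cdots u_k\neq 0$.

We choose values of $x_1,\ldots,x_k$ in $A$ successively so that $w_j=u_j$. Assume this is done for the indices less than $j$. The polynomial $h_{j-1}$ involves only $x_1,\ldots,x_{j-1}$. Its value is a product of elements of the form (\ref{unit}), so it is invertible in $C_e$. Put $x_j=h_{j-1}^{-1}u_j$. This is an element of $A$ of the required degree.

At the end $h_k$ is invertible as well, and
$$\Phi_{\bf s}=u_1\cdots u_kh_k\neq 0.$$
This contradicts the hypothesis on $A$ and proves the proposition.

\begin{ex}
Let $G=\{e\}$, let $K'=K(\theta)$ have degree $2$, and let $B=K'[y]/(y^2)$. The path with two terms gives the sequence $\theta,y,\theta$. So $B$ does not satisfy $\Phi_3$.
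\end{ex}

Proof of Theorem 2. Let $A$ be a graded algebra which satisfies all $\Phi_{\bf s}$ with ${\bf s}$ excessive. In view of Proposition \ref{id}, it is enough to show that $A$ satisfies every graded identity $f(x_1,\ldots,x_m)$ of $\End V$. We may assume that $f$ is homogeneous of some degree $g\in G$. Let $g_j$ be the degree of $x_j$. Suppose that $f(a_1,\ldots,a_m)\neq 0$ for some $a_j\in A_{g_j}$.

Put $C=A^+$. Take a finite set $\Sigma$ which contains $e$ and the degrees of all final segments of the monomials of $f$. Define
$$\tilde a_j=\sum_{t\in\Sigma,\ g_jt\in\Sigma}a_jE_{g_jt,\,t}\in C[\Sigma].$$
By the choice of $\Sigma$,
$$f(\tilde a_1,\ldots,\tilde a_m)E_e=f(a_1,\ldots,a_m)E_{g,e}\neq 0.$$
Let $B$ be generated by the $E_s$ and the $\tilde a_j$. It is finite by Proposition \ref{fit}. Choose $S$ containing all $E_s$, and form $T,\pi,\iota$ as in Section 1.2.

The element $z=f(\iota\tilde a_1,\ldots,\iota\tilde a_m)$ has $\pi(z)\neq 0$. By Lemma \ref{sep} it acts non-trivially on a $T$-module $W=L_\gamma$, where $\gamma$ is a non-zero path. Since $\iota$ is a bimodule map,
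$$E_s\,\iota(\tilde a_j)\,E_t=\iota(E_s\tilde a_jE_t)=0\quad\mbox{unless}\quad s=g_jt.$$
So $\iota\tilde a_j$ acts on $W$ as an operator of degree $g_j$. Consequently $f$ is not a graded identity of $\End W$.

On the other hand, by Proposition \ref{fit} there is $g'\in G$ such that each $W_s$ can be identified with a subspace of $V_{sg'}$. Extend operators by zero on a graded complement. This embeds $\End W$ in $\End V$ as a graded subalgebra, a contradiction.

\medskip

Proof of Theorem 1. The first statement is Theorem 2 for $G=\{e\}$. For the second, let $A$ be the ideal of elements without constant term in the exterior algebra on $y_1,\ldots,y_n$. As $A^{n+1}=0$, we have $\Phi_n(y_1,\ldots,y_n)=y_1\cdots y_n\neq 0$.

Let $A'\subseteq A$ be generated by $n-1$ elements. A product of $n$ elements of $A'$ is the exterior product of their linear parts, and these are linearly dependent. Hence $(A')^n=0$, and $A'$ satisfies $\Phi_n$. By the first statement it satisfies all identities of $M_n(K)$. Thus $A$ satisfies every identity of $M_n(K)$ in fewer than $n$ variables, but it does not satisfy $\Phi_n$.

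\section{Applications}

We first describe the finite algebras in the variety generated by $M_n(K)$.

\begin{pr}\label{crit}
Let $B$ be a finite unital algebra, and let $A$ be an ideal with $B=K+A$. Then $A$ satisfies all identities of $M_n(K)$ if and only if $\dim L_\gamma\leq n$ for every non-zero path $\gamma$ of $B$.
\end{pr}

Proof. The condition is necessary by Propositions \ref{id} and \ref{fit} for $G=\{e\}$. Conversely, suppose that it holds. Let $f$ be an identity of $M_n(K)$, and let $a_1,\ldots,a_m\in A$. The element $z=f(\iota a_1,\ldots,\iota a_m)$ kills every $T$-module of dimension at most $n$. By Lemma \ref{sep}, $f(a_1,\ldots,a_m)=\pi(z)=0$.

\medskip

Next, let $G$ be abelian, and let $R$ be a full matrix algebra over $K$ with an arbitrary $G$-grading. The graded Wedderburn theorem (\cite{ek}, Section 2.1) gives $R\cong\End_DV$. Here $D$ is a finite graded algebra whose non-zero homogeneous elements are invertible, and $V$ is a graded right $D$-module with a finite homogeneous basis.

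Since $R$ is a matrix algebra over $D$, the algebra $D$ is central simple. So the natural graded map $R\otimes D^{\op}\to\End_KV$ is injective. By comparing dimensions, it is an isomorphism. Let $\Phi_{\bf s}$ be the polynomials of Theorem 2 for $\End_KV$, formed with $n=\dim_KV$.

Fix a homogeneous basis $\{d_\alpha\}$ of $D$. For an excessive ${\bf s}$ put $g_j=s_{j-1}s_j^{-1}$, and choose $\delta=(\delta_1,\ldots,\delta_k)$ with $\delta_j\in D_{g_j}$. Take variables $x_{j\alpha}$ of degree $g_j(\deg d_\alpha)^{-1}$. Computing with coefficients in $D^{\op}$, write
$$X_j=1\otimes\delta_j+\sum_\alpha x_{j\alpha}\otimes d_\alpha,\qquad
\Phi_{\bf s}(X_1,\ldots,X_k)=\sum_\alpha\Phi_{{\bf s},\delta,\alpha}\otimes d_\alpha.$$

\begin{teo}
The polynomials $\Phi_{{\bf s},\delta,\alpha}$ form a basis of the graded identities of $R$.
\end{teo}

Proof. They vanish on $R$ by Proposition \ref{id}. In particular, they have no constant terms. If a graded algebra $A$ satisfies them, then $C=A^+\otimes D^{\op}$ satisfies all the $\Phi_{\bf s}$. So Proposition \ref{fit} applies to $C$, with $C$ itself as the ideal.

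Suppose that a homogeneous graded identity $f$ of $R$ does not vanish at homogeneous elements $a_j\in A$ of the prescribed degrees. The support $H$ of $D$ is a finite subgroup of $G$. Choose $\Sigma$ as in the proof of Theorem 2, and enlarge it to a finite union of cosets of $H$. Form the elements $\tilde a_j\in C[\Sigma]$ from $a_j\otimes 1$ as in that proof.

The subalgebra $D^{\op}[\Sigma]$ of $C[\Sigma]$ is semisimple. Indeed, conjugation by a diagonal matrix of homogeneous units identifies it with a product of copies of $M_{|H|}(D_e^{\op})$, one for each coset. Let $B$ be generated by this subalgebra and the $\tilde a_j$, and choose $S\supseteq D^{\op}[\Sigma]$. Exactly as in the proof of Theorem 2, we obtain a $T$-module $W$ whose dimension vector fits in $V$. The $\iota\tilde a_j$ act on $W$ with the prescribed degrees, and $f(\iota\tilde a_1,\ldots,\iota\tilde a_m)W\neq 0$.

For $d\in D_h$ put $\tilde d=\sum_{t\in\Sigma}(1\otimes d)E_{ht,\,t}\in S$. These elements make $W$ a graded right $D$-module. They commute with the $\tilde a_j$, because $G$ is abelian and $H\Sigma=\Sigma$. As $\iota$ is a bimodule map, they also commute with the $\iota\tilde a_j$. Hence $f$ is not a graded identity of $\End_DW$.

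The $D$-module $W$ has a homogeneous basis. Exactly $\dim W_s/\dim D_e$ of its members have degree in $sH$, and these can be rescaled to have degree $s$. The same is true of $V$. Since the dimension vector of $W$ fits in $V$, a shift of $W$ is a graded direct summand of the $D$-module $V$. So $\End_DW$ embeds in $R$ as a graded subalgebra, a contradiction.

\begin{rem}
One also gets the identities of $M_n(K)$ as a ring. Let $\{\omega_\alpha\}$ be a basis of $K$ over its prime field ${\mathbb F}_p$. Substitute $\sum_\alpha\omega_\alpha x_{j\alpha}$ for each $x_j$ in $\Phi_n$, and write the result as $\sum_\alpha\omega_\alpha\Psi_\alpha$, with $\Psi_\alpha$ defined over ${\mathbb F}_p$. An ${\mathbb F}_p$-algebra $A$ satisfies the $\Psi_\alpha$ exactly when $K\otimes_{{\mathbb F}_p}A$ satisfies $\Phi_n$. This holds for $A=M_n(K)$, since the tensor product is then a direct power of $M_n(K)$. By Theorem 1, $px$ and the $\Psi_\alpha$ form a basis of the ring identities.
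\end{rem}

The degree of $\Phi_n$ is large, but Theorem 1 also determines, up to a factor independent of $q$, the degree which is really needed.

\begin{pr}
Let $\beta(n,q)$ be the least $\beta$ such that $M_n(K)$ has a basis of identities of degree at most $\beta$. Then $q^n\leq\beta(n,q)\leq C_nq^n$, where $C_n$ depends only on $n$.
\end{pr}

Proof. The algebraic closure of $K$ does not satisfy $\Phi_n$. So every basis contains a polynomial whose image in the commutative polynomial ring is non-zero. This image vanishes on a subfield of $M_n(K)$ with $q^n$ elements. Hence its degree is at least $q^n$.

For the upper bound we use two known identities of $M_n(K)$. The first is the standard identity of degree $2n$, given by the Amitsur--Levitzki theorem. The second is $P(x)=\prod_{i=1}^n(x^{q^i}-x)$. It is an identity because it is divisible by every polynomial of degree $n$. Note that $\deg P<2q^n$.

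Shirshov's height theorem (see \cite{dr}) gives a number $\eta$, depending only on $n$, with the following property. Modulo the standard identity, every polynomial in $n$ variables is a combination of products $u_1^{k_1}\cdots u_l^{k_l}$, where $l\leq\eta$ and the $u_i$ are words of length at most $2n$. Modulo $P$ we can assume that all $k_i<2q^n$. Thus $\Phi_n$ is congruent to a polynomial of degree at most $4n\eta q^n$. This polynomial and the two identities above form a basis.

\medskip

Finally, let $F$ be the free unital algebra on $m\geq 1$ variables, and let $I\subset F$ be the ideal of identities of $M_n(K)$. Then $F/I$ is the algebra of maps $M_n(K)^m\to M_n(K)$ given by non-commutative polynomials. Let $\alpha_\mu(q)$ be the number of isomorphism classes of absolutely simple $F$-modules of dimension $\mu$. Reineke \cite{re} proved that $\alpha_\mu$ is a polynomial in $q$ and gave a recursion for it. Put
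$$\sigma(t)=\sum_{\mu,k\geq 1}\mu^2\alpha_\mu(q^k)\,t^{\mu k}.$$

\begin{teo}
The dimension of $F/I$ is the coefficient of $t^n$ in
$$\frac{\sigma(t)}{(1-t)\bigl(1-(m-1)\sigma(t)\bigr)}.$$
In particular, for fixed $m$ and $n$ it is a polynomial in $q$.
\end{teo}

Proof. Let ${\mathfrak a}$ be the intersection of the annihilators of the simple $F$-modules of dimension at most $n$. Then $S=F/{\mathfrak a}$ is finite and semisimple, and ${\mathfrak a}^n\subseteq I\subseteq{\mathfrak a}$. Put $M={\mathfrak a}/{\mathfrak a}^2={\rm Tor}_1^F(S,S)$. Tensor the standard resolution $0\to(F\otimes F)^m\to F\otimes F\to F\to 0$ with $S$ on both sides. This gives an exact sequence of $S$-bimodules (compare \cite{le})
$$0\to M\to(S\otimes S)^m\to S\otimes S\to S\to 0.$$
All of them are semisimple, so $M\cong S\oplus(S\otimes S)^{m-1}$.

One-sided ideals of $F$ are free modules \cite{co}. Hence multiplication identifies the $r$-th tensor power of $M$ over $S$ with ${\mathfrak a}^r/{\mathfrak a}^{r+1}$. Lifting $S$ and $M$ to $B=F/{\mathfrak a}^n$, we identify $B$ with the tensor algebra $T_S(M)$ modulo its components of degree at least $n$. Thus $B$ is the direct sum, over the paths $\gamma=(i_0,\ldots,i_r)$ with $r<n$, of the spaces
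$$B_\gamma=1_{i_0}M1_{i_1}\otimes_S\ldots\otimes_S1_{i_{r-1}}M1_{i_r}.$$
For $r=0$ this means $B_\gamma=S_{i_0}$.

Let $B'$ be the sum of the $B_\gamma$ with $\dim L_\gamma>n$. It is an ideal. Proposition \ref{crit}, applied to $F/I$, gives $B'\subseteq I/{\mathfrak a}^n$. Conversely, the product $1_{i_0}J\cdots J1_{i_r}$ lies in the sum of those $B_{\gamma'}$ for which $\gamma'$ contains $\gamma$ as a subsequence. So every non-zero path of $B/B'$ has $\dim L_\gamma\leq n$. By Proposition \ref{crit} again, $B/B'$ satisfies all identities of $M_n(K)$. Therefore $F/I=B/B'$.

It remains to count. Give the component of $T_S(M)$ belonging to a path $\gamma$ the weight $\dim L_\gamma$. Weight at most $n$ forces $r<n$, so $\dim F/I$ is the dimension of the part of $T_S(M)$ of weight at most $n$. The decomposition of $M$ gives
$$T_S(M)=\bigoplus_{l\geq 0}S[\zeta]\otimes(Y\otimes S[\zeta])^{\otimes l},\qquad\dim Y=m-1,$$
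where the variable $\zeta$ commutes with $S$. The space $S_i\zeta^{k-1}$ has weight $k\dim L_i$, and the weights of the factors $S[\zeta]$ add up. So it suffices to show that
\begin{equation}\label{count}
\sum_i\dim S_i\sum_{l\geq 1}t^{\,l\dim L_i}\equiv\sigma(t)\pmod{t^{n+1}}.
\end{equation}

Let $N_{\mu\nu}$ be the number of ideals of $F$ with quotient $M_\mu({\mathbb F}_{q^\nu})$. After extension of scalars to ${\mathbb F}_{q^k}$, such a quotient has $\nu$ absolutely simple modules if $\nu\mid k$, and none otherwise. These modules have dimension $\mu$. Hence $\alpha_\mu(q^k)=\sum_{\nu\mid k}\nu N_{\mu\nu}$. Modulo $t^{n+1}$, both sides of (\ref{count}) are therefore equal to $\sum_{\mu,\nu,l\geq 1}\mu^2\nu N_{\mu\nu}t^{\mu\nu l}$.

\medskip

For $m=1$ the theorem gives $q+q^2+\ldots+q^n$, which is the formula of Brawley, Carlitz and Levine \cite{bcl}. For $m=n=2$ we have $\alpha_1=q^2$ and $\alpha_2=q^5-q^4$, so the dimension is $4q^5-2q^4+q^2$.

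\section{Concluding remarks}

The recursion in the introduction computes $\Phi_n$ with $O(nq^n)$ additions and multiplications. We do not know the exact value of $\beta(n,q)$ for general $n$, nor a closed formula for a basis of that degree.

Theorems 2 and 3 leave open the non-elementary gradings by non-abelian groups. For these the algebra $A^+\otimes D^{\op}$ has in general no natural grading. Identities with involution also need a further idea, because the modules of Lemma \ref{sep} carry no invariant form.

Finiteness of $K$ is essential to the method. It allows the list (\ref{list}) to contain every possible linear relation, and it makes the variety locally finite.

\end{document}
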